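\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vl}{\underline{v}}

\title{What Silence Leaves to Sell:\\ A Short Proof That Trials Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An informed seller faces a buyer who learns her value from Poisson rewards. Gan and Wu show that trial mechanisms attain the upper boundary of the seller's incentive-compatible payoffs, and that the outcome is unique. Their proof solves an optimal control problem. We prove the full theorem from an elementary observation: a buyer who reports a reward can be sold no more than the service withheld from a buyer who stays silent. The dynamic problem then reduces to a static monopoly bound and the maximization of a concave function of one variable.
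\end{abstract}

\newpage

\section{Introduction}

A vendor of forecasting software often knows from its existing accounts whether its product will suit a new client. The client finds out only by using it. The vendor could ration, suspend and restore access in any pattern, and could tie each change to what the client reports. Yet the familiar offer is plain: full access until a fixed date, followed by one price for the rest. Why is nothing more elaborate needed?

\citet{GW} answer this question in a model with a privately informed seller and a buyer who learns from conclusive good news. Their main result, Theorem 1, says that a mechanism maximizing a weighted sum of the seller types' payoffs must have the outcome of a trial, and it identifies the trial's length and the subsequent price. The apparent obstacle is that the whole path of access matters. It determines when the buyer learns, and also what she can obtain by concealing what she has learned. Gan and Wu reduce the choice of this path to a control problem, which they solve with an existence theorem and Pontryagin's maximum principle.

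We show that one number summarizes the path well enough: the total access $z$ given to a buyer who never reports anything. The buyer learns with probability $1-e^{-\lambda z}$, however this access is scheduled. Whenever she learns, silence still secures her share of $z$, so at most $T-z$ further units can be sold to her. Selling them is a static monopoly problem. The objective is therefore at most a constant times
\[
a z+\pi_0\,(T-z)\,(1-e^{-\lambda z}),
\]
where $a$ and $\pi_0$ depend only on the primitives and the weight. This function is strictly concave, and a trial attains its maximum. Uniqueness comes from asking when the bound is tight.

Besides removing the control problem, the argument needs no preliminary lemmas on which constraints bind or on the shape of an optimal allocation, and no comparative statics. It covers every weight in the theorem. This includes the largest, where the relaxed problem does not by itself give uniqueness and we add a short argument.

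After a review of related work, Section \ref{sec:model} sets out the model. Section \ref{sec:mech} states and proves the theorem, and Section \ref{sec:disc} comments on its scope. The appendix proves two short lemmas.

\subsection{Literature}

The model belongs to the theory of the informed principal that begins with \citet{M83}; \citet{KS} treat a static informed seller. The closest work is \citet{GW}, whose proof is the only one we know. The theorem is theirs. So are the choice of which incentive constraints to retain and the estimate of the buyer's posterior in our Lemma \ref{lem:trial}. We assume none of their results.

Our static step is the envelope and virtual value argument of \citet{M81}, adjusted to allow negative quantities. Attaching multipliers to participation and incentive constraints, as we do in \eqref{eq:identity}, is likewise standard.

Our dynamic step is related to front-loading arguments. \citet{CS} obtain deadline mechanisms by moving an agent's pre-disclosure utility earlier while preserving its discounted total. Gan and Wu themselves front-load a fixed amount of access in their mixed-news extension, after deriving the objective as a functional of the path. What we add is the capacity bound \eqref{eq:capacity}. It is applied before the static problem is solved, so no such functional has to be derived.

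\section{Baseline Model}\label{sec:model}

We use the model of \citet{GW}.

\paragraph{General Setting}
A service can be supplied during $[0,T]$, with access $I\in[0,1]$ at each instant. Its match with the buyer is $\theta\in\{H,L\}$. In state $H$, rewards arrive at Poisson rate $\lambda I$, and each is worth $v$ to the buyer. In state $L$ there are no rewards. The seller's payoff is the total payment, and the buyer's is the sum of her rewards less that payment. Both are risk neutral and neither discounts.

\paragraph{Beliefs and Information}
The variables $\theta$ and $v$ are independent, and $\Prob(\theta=H)=\mu_0\in(0,1)$. The value $v$ has mean $1$, distribution $F$ and positive density $f$ on $V=[\vl,\bar v]$. The distribution is regular: $v-(1-F(v))/f(v)$ is strictly increasing. The seller observes $\theta$. The buyer privately observes her rewards, and the first one tells her both $\theta$ and $v$. The horizon satisfies
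\begin{equation}\label{eq:horizon}
\lambda T\ \ge\ \frac{2(\mu_0-\vl)}{(1-\mu_0)\vl},
\end{equation}
a condition that presupposes $\vl>0$.

\paragraph{Mechanism}
The seller reports $\hat\theta$ at time $0$. The buyer may report a reward and its size once, at any later time, and is \emph{silent} until she does. While she is silent, access and cumulative payment at time $s$ are $I^{\hat\theta}_U(s)$ and $p^{\hat\theta}_U(s)$. After she reports $v$ at time $t$, they are $I^{\hat\theta}_{v,t}(s)$ and $p^{\hat\theta}_{v,t}(s)$. All these functions are measurable. The buyer sees her access and payments, and can quit at any time.

\paragraph{Incentives}
Let $\pi_\theta$ be the expected payoff of seller type $\theta$ under truthful play, and $B$ the buyer's ex-ante payoff. A mechanism is \emph{IC-IR} if $\pi_L,\pi_H,B\ge0$, each seller type finds it optimal to report truthfully, and the buyer finds it optimal to stay and to report her first reward truthfully when it arrives.

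\section{Dynamic Mechanisms}\label{sec:mech}

Write $x_+=\max\{x,0\}$ and $x_-=\max\{-x,0\}$. Let $\tau$ be the time of the first reward, with $\tau=\infty$ if there is none.

\subsection{IC-IR Mechanisms}

\begin{definition}
The \emph{trial mechanism} $(v_0,t_0,p_0)$ ignores the seller's report, charges $p_0$ at time $0$, and gives full access until $t_0$. After $t_0$, a buyer who has reported a reward of size at least $v_0$ pays the fee $\lambda v_0(T-t_0)$ and has full access. Any other buyer has no access and pays nothing more.
\end{definition}

\begin{definition}\label{def:outcome}
Two mechanisms are \emph{outcome-equivalent} if they have the same $\pi_L$, the same $I_U^H$ almost everywhere, and, under truthful play in state $H$, the same total access and total payment for almost every $(v,\tau)$.
\end{definition}

Such mechanisms induce the same distribution of $(\theta,v,\tau)$ and give each party the same expected payoff conditional on it.

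\begin{theorem}[Gan and Wu]\label{thm:main}
Fix $w_L\le(1-\mu_0)/\mu_0$ and put $a=\mu_0(1+w_L)_+\in[0,1]$. Define $v_0$ and $\pi_0$ by
\begin{equation}\label{eq:v0}
v_0=\max\Big\{\vl,\ (1-a)\frac{1-F(v_0)}{f(v_0)}\Big\},\qquad
\pi_0=\int_{v_0}^{\bar v}\Big(v-(1-a)\frac{1-F(v)}{f(v)}\Big)f(v)\dd v .
\end{equation}
Let $t_0=T$ if $1-e^{-\lambda T}\le a/\pi_0$, and otherwise let $t_0$ solve
\begin{equation}\label{eq:t0}
\lambda e^{-\lambda t_0}(T-t_0)-(1-e^{-\lambda t_0})+\frac{a}{\pi_0}=0 .
\end{equation}
If $(\pi_L,\pi_H)$ maximizes $w_L\pi_L+\pi_H$ among the payoffs of IC-IR mechanisms, then the trial mechanism $(v_0,t_0,p_0=\pi_L)$ is IC-IR and yields these payoffs. Every IC-IR mechanism that yields them is outcome-equivalent to this trial.
\end{theorem}

Two functions explain the formulas. The first is the virtual value
\[
\phi(v)=v-(1-a)\frac{1-F(v)}{f(v)} .
\]
It is a convex combination of $v$ and Myerson's virtual value, so it is strictly increasing. Its mean is $a+(1-a)\vl>0$. Equation \eqref{eq:v0} says that $\phi$ is negative below $v_0$ and positive above it.\footnote{For continuous $f$, the equation has exactly one solution, $\inf\{v:\phi(v)>0\}$. If a jump in $f$ leaves it without a solution, take this infimum as $v_0$; the proof is unchanged.} Hence $v_0<\bar v$ and $\pi_0=\E[\phi_+]>0$. The second function is
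\[
G(z)=az+\pi_0(T-z)(1-e^{-\lambda z}),\qquad z\in[0,T].
\]
The left side of \eqref{eq:t0} is $G'(t_0)/\pi_0$. Since $G'$ is strictly decreasing and $G'(0)>0$, the time $t_0$ is the unique maximizer of $G$.

\subsection{Proof of Theorem \ref{thm:main}}

We rewrite the objective, bound it by $\lambda G(t_0)$, show that a trial attains the bound, and read off the cases of equality.

\subsubsection{Relaxed Problem}

Fix an IC-IR mechanism. Expectations below refer to truthful play in state $H$. Let $X(t)=\int_0^tI^H_U(s)\dd s$ and $z=X(T)$. Then $\tau$ is independent of $v$, and $\Prob(\tau\le t)=1-e^{-\lambda X(t)}$ for $t\le T$. Relative to permanent silence, a report of $v$ at time $t$ brings extra access, extra payment and rent equal to
\[
y(v,t)=\int_t^T\big(I^H_{v,t}-I^H_U\big)\dd s,\qquad
\Delta(v,t)=p^H_{v,t}(T)-p^H_U(T),\qquad
r=\lambda vy-\Delta .
\]
Set all three to zero at $t=\infty$. Total access is $z+y(v,\tau)$. Writing $S$ for the expected sum of rewards, we have
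\begin{equation}\label{eq:accounts}
S=\lambda z+\E[\lambda vy],\qquad
\pi_H=p_U^H(T)+\E[\Delta],\qquad
B=\mu_0(S-\pi_H)-(1-\mu_0)\pi_L .
\end{equation}

A buyer whose first reward arrives at $t$ could stay silent forever, or could report another size $v'$. The low type could report $H$, in which case the buyer would never report. Therefore, for almost every realization $t\le T$ of $\tau$,
\begin{gather}
r(v,t)\ge\max\{0,\ \lambda vy(v',t)-\Delta(v',t)\}\quad\text{for all }v,v'\in V,\tag{IC-B}\label{eq:ICB}\\
\pi_L\ge p_U^H(T).\tag{IC-S}\label{eq:ICS}
\end{gather}
By the formula for $B$,
\[
w_L\pi_L+\pi_H=aS+(1-a)(\pi_H-\pi_L)-(1+w_L)_+B-(1+w_L)_-\pi_L .
\]
Substituting for $S$ and $\pi_H$ on the right gives
\begin{equation}\label{eq:identity}
w_L\pi_L+\pi_H=\lambda az+\E[\lambda vy-(1-a)r]-\Sigma,
\end{equation}
where the slack $\Sigma$ is a sum of three nonnegative terms:
\[
\Sigma=(1+w_L)_+B+(1+w_L)_-\pi_L+(1-a)\big(\pi_L-p^H_U(T)\big).
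\]

\subsubsection{Bounding Post-Report}

Access never exceeds $1$, so a report can bring only what silence withholds:
\begin{equation}\label{eq:capacity}
y(v,t)\ \le\ \int_t^T(1-I^H_U)\dd s\ =\ T-z-\big(t-X(t)\big)\ \le\ T-z .
\end{equation}
At each $t$, then, $(y,\Delta)$ is a static selling mechanism with capacity $T-z$.

\begin{lemma}\label{lem:static}
Let $c\ge0$. Suppose that $y:V\to[-T,c]$, $\Delta:V\to\mathbb R$ and $r=\lambda vy-\Delta$ satisfy \eqref{eq:ICB}. Then
\[
\E[\lambda vy-(1-a)r]\le\lambda\pi_0c .
\]
Equality holds for $y=c\,\one\{v\ge v_0\}$ and $\Delta=\lambda v_0y$. Conversely, equality forces this $y$ almost everywhere and, if $a<1$, this $\Delta$ as well.
\end{lemma}

\begin{proof}
By \eqref{eq:ICB}, $r$ is a maximum of affine functions with bounded slopes. It is thus convex and Lipschitz, with $r'=\lambda y$ almost everywhere. A convex function first falls and then rises, and $r\ge0$, so
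\begin{equation}\label{eq:rent}
\lambda\int_{\vl}^v y_+(u)\dd u\ =\ r(v)-\min_{[\vl,v]}r\ \le\ r(v).
\end{equation}
Taking expectations gives $\E[r]\ge\lambda\E[y_+(1-F)/f]$. Since $vy\le vy_+$,
\[
\E[\lambda vy-(1-a)r]\ \le\ \lambda\E[\phi\,y_+]\ \le\ \lambda c\,\E[\phi_+]\ =\ \lambda\pi_0c .
\]
The first inequality is tight exactly when $y\ge0$ a.e.\ and, if $a<1$, \eqref{eq:rent} is tight a.e. The second is tight exactly when $y_+=c\,\one\{v\ge v_0\}$ a.e. For this $y$, tightness of \eqref{eq:rent} means $r=\lambda c(v-v_0)_+$, that is, $\Delta=\lambda v_0y$.
\end{proof}

\subsubsection{Bounding Pre-Report}

Apply Lemma \ref{lem:static} with $c=T-z$, conditional on each $\tau\le T$. That event has probability $1-e^{-\lambda z}$, so \eqref{eq:identity} yields
\begin{equation}\label{eq:bound}
\boxed{\,w_L\pi_L+\pi_H\ \le\ \lambda az+\lambda\pi_0(T-z)(1-e^{-\lambda z})\ =\ \lambda G(z)\ \le\ \lambda G(t_0).\,}
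\end{equation}

In the trial $(v_0,t_0,p_0)$ we have $z=t_0$ and $\pi_L=p_U^H(T)=p_0$. Whenever $\tau\le T$, we also have $y=(T-t_0)\one\{v\ge v_0\}$ and $\Delta=\lambda v_0y$. By \eqref{eq:accounts}, the buyer's payoff is $B=\bar p-p_0$, where
\[
\bar p=\mu_0\lambda\Big(t_0+(T-t_0)(1-e^{-\lambda t_0})\,\E[(v-v_0)_+]\Big).
\]
The appendix checks the incentive constraints.

\begin{lemma}\label{lem:trial}
The trial mechanism $(v_0,t_0,p_0)$ is IC-IR for every $p_0\in[0,\bar p]$.
\end{lemma}

Take $p_0=\bar p$ if $w_L\ge-1$, and $p_0=0$ otherwise. Then $\Sigma=0$ and Lemma \ref{lem:static} holds with equality, so this trial attains the bound. The optimal value is therefore $\lambda G(t_0)$.

\subsubsection{Uniqueness}

Now take any optimal mechanism, with payoffs $(\pi_L,\pi_H)$. Equality in \eqref{eq:bound} requires $z=t_0$, $\Sigma=0$, and equality in Lemma \ref{lem:static} for almost every $\tau\le T$.

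\paragraph{Access}
Almost surely on $\{\tau\le T\}$, we have $y=(T-t_0)\one\{v\ge v_0\}$. The event $v\ge v_0$ has positive probability and is independent of $\tau$. So \eqref{eq:capacity} is tight, and $\tau=X(\tau)\le t_0$, almost surely on $\{\tau\le T\}$. Thus $\Prob(\tau\le t_0)=\Prob(\tau\le T)$, which says $X(t_0)=X(T)=t_0$. It follows that $I^H_U=\one_{[0,t_0]}$ almost everywhere. Both $I_U^H$ and total access $z+y$ are those of the trial.

\paragraph{Payments}
If $a<1$, Lemma \ref{lem:static} gives $\Delta=\lambda v_0y$ almost surely, and $\Sigma=0$ gives $p^H_U(T)=\pi_L$.

If $a=1$, then $\pi_0=1$, so $t_0=T$ and $y=0$ almost surely. By \eqref{eq:ICB}, $\Delta\le0$ almost surely, and so
\[
\pi_H=p_U^H(T)+\E[\Delta]\le p_U^H(T)\le\pi_L .
\]
The next lemma, proved in the appendix, makes both inequalities tight. Hence again $\Delta=0=\lambda v_0y$ almost surely and $p_U^H(T)=\pi_L$.

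\begin{lemma}\label{lem:full}
If an IC-IR mechanism gives total access $T$ almost surely in state $H$, then $\pi_L\le\pi_H$.
\end{lemma}

In both cases the mechanism is outcome-equivalent to the trial $(v_0,t_0,\pi_L)$. That trial therefore has the same $\pi_L$, $\pi_H$ and $B$. Since $\pi_L\ge0$ and $\bar p-\pi_L=B\ge0$, it is IC-IR by Lemma \ref{lem:trial}. This proves Theorem \ref{thm:main}.\qed

\section{Discussion}\label{sec:disc}

\paragraph{The Trial Price}
The condition $\Sigma=0$ also determines the initial price. It is $\bar p$ when $w_L>-1$, any point of $[0,\bar p]$ when $w_L=-1$, and $0$ when $w_L<-1$.\footnote{The price formula in Lemma 4 of \citet{GW} multiplies the post-trial rent by $a$, where $\bar p$ has $\mu_0$. The two agree at $w_L=0$. Their theorem, which sets $p_0=\pi_L$, is unaffected.}

\paragraph{The Largest Weight}
At $w_L=(1-\mu_0)/\mu_0$, the constraints behind \eqref{eq:bound} do not imply uniqueness. Full access, with no payment to the high type and a payment of $\mu_0\lambda T/(1-\mu_0)$ to the low type, satisfies them and attains the bound. This example also solves Gan and Wu's relaxed problem. Lemma \ref{lem:full} uses the omitted constraints to exclude such solutions.

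\paragraph{What Is Unique}
Definition \ref{def:outcome} lists the objects that Gan and Wu's proof determines. Like them, we leave free the timing of payments, the low type's worthless access, and off-path terms. After a report below $v_0$, both proofs determine the amount of remaining access rather than its timing. Nothing more can be said there, since postponing that access to the end of the horizon changes no report's expected payoff.

\paragraph{Scope}
Our bound treats a unit of access as equally valuable at all dates, and as producing consumption and learning in fixed proportion. We make no claim about Gan and Wu's separate results on discounting and on endogenous quality.

\begin{thebibliography}{9}

\bibitem[Curello and Sinander(2025)]{CS}
\textsc{Curello, G., and L. Sinander} (2025): ``Screening for Breakthroughs,'' \emph{Theoretical Economics}, 20, 1323--1365.

\bibitem[Gan and Wu(2023)]{GW}
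\textsc{Gan, T., and N. Wu} (2023): ``From Doubt to Devotion: Trials and Learning-Based Pricing,'' arXiv:2311.00846. Numbering refers to the revised version.

\bibitem[Koessler and Skreta(2016)]{KS}
\textsc{Koessler, F., and V. Skreta} (2016): ``Informed Seller with Taste Heterogeneity,'' \emph{Journal of Economic Theory}, 165, 456--471.

\bibitem[Myerson(1981)]{M81}
\textsc{Myerson, R. B.} (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[Myerson(1983)]{M83}
\textsc{Myerson, R. B.} (1983): ``Mechanism Design by an Informed Principal,'' \emph{Econometrica}, 51, 1767--1797.

\end{thebibliography}

\appendix

\section{Omitted Proofs}

\begin{proof}[Proof of Lemma \ref{lem:trial}]
The seller's report has no effect, and $\pi_L,\pi_H,B\ge0$ because $0\le p_0\le\bar p$. Quitting can save the buyer only the fee, which silence also saves. If $t_0=T$, her reports have no effect either, so suppose $t_0<T$.

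Her access until $t_0$ does not depend on her reports. After $t_0$ she receives neither access nor information unless she pays the fee, which buys at most $T-t_0$ units. Her payoff after $t_0$ is thus at most $\lambda(T-t_0)(m-v_0)_+$, where $\lambda m$ is her expected value of a unit at time $t_0$. If a reward has arrived, then $m=v$ and truthful play attains this maximum. If none has, then $m$ is her posterior probability of $H$, because $\E[v]=1$. Truthful play then attains the maximum provided $m\le v_0$.

By \eqref{eq:t0}, $e^{\lambda t_0}-1\ge\lambda(T-t_0)$. Adding $e^{\lambda t_0}-1\ge\lambda t_0$ gives $e^{\lambda t_0}-1\ge\lambda T/2$. Bayes' rule and \eqref{eq:horizon} now yield
\[
m=\frac{\mu_0}{1+(1-\mu_0)(e^{\lambda t_0}-1)}\le\frac{\mu_0}{1+(1-\mu_0)\lambda T/2}\le\vl\le v_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:full}]
Let the buyer ignore her real rewards and simulate others, with a size drawn from $F$ and arrivals at $\lambda$ times the access she observes. She responds to these exactly as she would to real ones. After either seller report, her behavior then has the distribution it would have without the deviation in state $H$.

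In state $H$ she therefore still has full access, and she pays $\pi_H$ on average. In state $L$ she pays on average what the high type would earn by reporting $L$, which is at most $\pi_H$. The deviation gives her at least $\mu_0\lambda T-\pi_H$. It is a mixture of pure strategies, so it cannot beat truthful play:
\[
\mu_0\lambda T-\pi_H\ \le\ B\ =\ \mu_0\lambda T-\mu_0\pi_H-(1-\mu_0)\pi_L .
\]
Hence $\pi_L\le\pi_H$.
\end{proof}

\end{document}
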